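\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of critical norm blow-up rates]
{A short proof of critical norm blow-up rates
for the energy supercritical heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the lower bounds of Barker, Miura
and Takahashi for the critical norm of blow-up solutions to
$u_t=\Delta u+|u|^{p-1}u$ with $p>(n+2)/(n-2)$.
The proof also improves their quadruple logarithmic rate to a triple
logarithmic one.

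We sum over level sets instead of annuli. This allows us to work next to an
outermost point where the solution is large, so that a half-space and a
straight tube are the only regions of regularity required. Backward
uniqueness in the half-space and unique continuation along the tube both
follow from one convexity lemma for a Gaussian weight with a moving center.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
This paper concerns the Cauchy problem
\begin{equation}\label{eq:heat}
	u_t=\Delta u+|u|^{p-1}u \quad\mbox{in }\R^n\times(0,T),
	\qquad u(\cdot,0)=u_0.
\end{equation}
Throughout, $n\geq3$ and $p>p_S:=(n+2)/(n-2)$. Put
\[
	\beta:=\frac{2}{p-1},\qquad q_c:=\frac{n}{\beta}=\frac{n(p-1)}{2}.
\]
If $u$ is a solution, then so is $r^\beta u(rx,r^2t)$, and this rescaling
preserves the norms of $L^{q_c}(\R^n)$ and $L^{q_c,\infty}(\R^n)$.
The condition $p>p_S$ is equivalent to $q_c>p+1$, and we use it only in that
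form.

Giga and Kohn \cite{GK87} asked whether, and how fast, Lebesgue norms diverge
at a finite blow-up time. The local theory gives no answer for the critical
exponent $q_c$. Divergence of the critical norm was proved by Mizoguchi and
Souplet \cite{MS19} for type I blow-up, and by Miura and Takahashi
\cite{MT22,MT23} for every blow-up with $p>p_S$. The first rates in this
generality are due to Barker, Miura and Takahashi \cite{BMT}. They obtained a
quadruple logarithmic rate for all blow-up solutions, a logarithmic rate under
a bound in $L^{q_c,\infty}(\R^n)$, and an analogue of the latter for global
solutions. We know of no other proof of these rates.

Our purpose is to prove all three results by a much shorter argument, which
also saves one logarithm or exponential in each of them.

\subsection{Statement of results}
The constants $c$, $C$, $C_0$ and $M_0$ below are positive and depend only on
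$n$ and $p$. The notions of solution are those of \cite{BMT} and are recalled
in Subsection \ref{sub:sol}.

\begin{theorem}\label{thm:general}
Suppose that the classical solution $u$ of \eqref{eq:heat} with
$u_0\in L^{q_c}(\R^n)$ has a finite maximal existence time $T$. Then
\[
	\limsup_{t\to T}
	\frac{\|u(\cdot,t)\|_{L^{q_c}(\R^n)}}
	{\left(\log\log\log\frac{1}{T-t}\right)^{c}}=\infty.
\]
\end{theorem}

This contains \cite[Theorem 1]{BMT}, where the denominator has four
logarithms. The next two theorems concern solutions that stay bounded in the
weak critical space.

\begin{theorem}\label{thm:weak}
In the setting of Theorem \ref{thm:general}, suppose also that
$\|u(\cdot,t)\|_{L^{q_c,\infty}(\R^n)}\leq M$ for $0<t<T$, where $M\geq M_0$.
Then
\[
	\int_{\R^n}|u(x,t)|^{q_c}dx\geq e^{-e^{M^C}}\log\frac{t}{T-t}
\]
for every $t\in(0,T)$ with $t/(T-t)\geq 81p^2$.
\end{theorem}

\begin{theorem}\label{thm:global}
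Suppose that $u$ is a classical solution in $\R^n\times(0,\infty)$, that
$\|u(\cdot,t)\|_{L^{q_c,\infty}(\R^n)}\leq M$ for $t>0$ with $M\geq M_0$, and
that $\limsup_{t\to\infty}|u(0,t)|>0$. Then, along some sequence
$t_j\to\infty$,
\[
	\int_{B(0,\,e^{M^C}t_j^{1/2})}|u(x,t_j)|^{q_c}dx
	\geq e^{-e^{M^C}}\log t_j.
\]
\end{theorem}

These contain \cite[Theorems 2 and 3]{BMT}. There the constant is
$\exp(-\exp\exp M^C)$, the first statement requires
$t/(T-t)>M^{2(2p^2+3p+2)}$, and the second requires an infinite upper limit
and uses a larger ball.

All three theorems follow from one estimate. We say that $u$ is an
\emph{$M$-solution on $(-T_0,0]$} if $u\in C^{2,1}(\R^n\times(-T_0,0])$
solves the differential equation in \eqref{eq:heat} and
\begin{equation}\label{eq:M}
	\sup_{-T_0<t<0}\|u(\cdot,t)\|_{L^{q_c,\infty}(\R^n)}\leq M.
\end{equation}

\begin{proposition}[Main quantitative estimate]\label{pro:main}
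Let $u$ be an $M$-solution on $(-1,0]$ with $M\geq M_0$. For $x_0\in\R^n$, put
\[
	N:=\int_{B(x_0,\,e^{M^{C_0}})}|u(x,0)|^{q_c}dx,\qquad
	r_*:=\frac13\exp\left(-Ne^{e^{M^{C_0}}}\right).
\]
Then $|u|\leq r_*^{-\beta}$ in $B(x_0,r_*/8)\times(-r_*^2/64,0]$.
\end{proposition}

This implies \cite[Proposition 5]{BMT}, because the time $t_*$ defined there
satisfies $(-t_*)^{1/2}\leq r_*/2$.

\subsection{Comparison with previous literature}
The general plan comes from Tao's quantitative version \cite{Ta21} of the
theorem of Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS} on the
Navier--Stokes equations. It was developed by Barker and Prange \cite{BP21}
and Palasek \cite{Pa22}, and adapted to \eqref{eq:heat} in \cite{BMT}.
A large value of the solution forces concentration at earlier times on every
larger scale. Unique continuation and backward uniqueness carry each
concentration to the final time, and the contributions of the scales are then
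added up.

In \cite{BMT} the contributions are placed in disjoint annuli. The proof
constructs annuli of regularity, conical slices of regularity, and cylinders
on which regularity and concentration hold together. It then uses two Carleman
inequalities, an iteration of one of them along a slice, and a dichotomy whose
second case needs three pigeonhole arguments. We keep the plan and make three
changes, which remove these steps.

\smallskip
\noindent\textit{Level sets replace annuli.}
At scale $r$ we show that $|u(\cdot,0)|>\delta r^{-\beta}$ on a set of measure
at least $\delta r^n$, with $\delta=\delta(M)$. The layer cake formula adds
these bounds whether or not the sets overlap. We are therefore free to choose
where to work.

\smallskip
\noindent\textit{One covering lemma gives the regions of regularity.}
At each scale, the points where $u$ is large lie in $M^C$ balls. Beyond an
outermost such point, $u$ is bounded in a large piece of a half-space up to
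the final time. Most lines miss the balls of a smaller scale, so a straight
tube joins this half-space to a point where $u$ is not small.

\smallskip
\noindent\textit{One convexity lemma gives both continuation steps.}
We use a Gaussian weight that exceeds $1$ exactly on a moving ball. For
backward uniqueness the ball shrinks while staying tangent to a fixed
hyperplane. For unique continuation it slides along the tube. Each step is a
single application of the lemma.

\smallskip
Several ingredients have close predecessors. Proposition \ref{pro:eps} is a
variant of \cite[Proposition 7]{BMT}; see also \cite{MT22,MT23}. We derive it
directly from the inequalities of Giga and Kohn \cite{GK85,GK87} by Schoen's
point selection argument, as used by Struwe \cite{St88} for the harmonic map
flow. The Morrey space criterion of \cite{BS15} and the upper bound on the
weighted energy, both used in \cite{BMT}, are not needed. Counting singular
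points by means of a weak critical norm is familiar for the Navier--Stokes
equations \cite{CWY,Se19,Ba21}. Our tube plays the role of the slices in
\cite{Pa22}.

The identities behind Lemma \ref{lem:convex} are those of the convexity method
of Escauriaza, Kenig, Ponce and Vega \cite[Lemma 2]{EKPV}, who also use
weights with a moving center. For the Gaussian weight in parabolic unique
continuation, see Poon \cite{Po96} and Escauriaza and Fern\'andez \cite{EF03}.
Propositions \ref{pro:BU} and \ref{pro:UC} are quantitative versions of known
facts, namely backward uniqueness in a half-space \cite{ESS} and space-like
unique continuation \cite{EF03}. The usual proof of the former uses two
Carleman inequalities in succession. We have not seen the one-step proof by
tangent balls elsewhere.

\subsection{Final remarks}
Two of the three exponentials in Proposition \ref{pro:main} come from crossing
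a tube whose length is $M^C$ times its width. The third comes from the sum
over scales. We do not claim that the triple logarithm is optimal.

Apart from the local theory for \eqref{eq:heat}, we quote only two textbook
facts: the interior estimate \eqref{eq:interior} and the lower bound
\eqref{eq:ODE}. No result of \cite{BMT} and no Carleman inequality is assumed.

\subsection{Organization of the paper}
Section \ref{sec:eps} proves $\eps$-regularity, and Section \ref{sec:regions}
uses it to find the half-space and the tube. Section \ref{sec:convex} is
linear and independent of these. Proposition \ref{pro:main} is proved in
Section \ref{sec:main}, and the theorems in Section \ref{sec:thms}.

\subsection{Notation}
We write $B(x,r)$ for an open ball, $e_1=(1,0,\dots,0)$,
$Q((x,t),r):=B(x,r)\times(t-r^2,t]$ and $Q(r):=Q((0,0),r)$.
Lebesgue measure is denoted by $|\cdot|$, and
$\|f\|_{L^{q,\infty}}:=\sup_{\mu>0}\mu|\{|f|>\mu\}|^{1/q}$.
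The letters $c$ and $C$ stand for positive constants that depend only on $n$
and $p$ and may vary between occurrences. We always assume that $M\geq M_0$
with $M_0=M_0(n,p)$ large, so that such constants can be absorbed into powers
of $M$.

\subsection{Notions of solutions}\label{sub:sol}
A classical solution is a solution of class $C^{2,1}$. When initial data
$u_0\in L^{q_c}(\R^n)$ are specified, we mean the unique maximal classical
solution in
$C([0,T);L^{q_c}(\R^n))\cap L^\infty_{\rm loc}((0,T);L^\infty(\R^n))$;
see \cite{We80,BC96}. In Theorem \ref{thm:global} and Proposition
\ref{pro:main}, nothing is assumed at spatial infinity beyond the bound in
$L^{q_c,\infty}(\R^n)$.

The class $C^{2,1}$ suffices for the energy identities below. For example, if
$v\in C^{2,1}$ has compact support in $x$, then
$\frac{d}{dt}\int|\nabla v|^2=-2\int v_t\Delta v$, as one sees by integrating
by parts in the difference quotient.

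\section{An $\eps$-regularity estimate}\label{sec:eps}

We state $\eps$-regularity in contrapositive form: if $u$ is not small at one
point, then it is not small on a sizable set at earlier times.

\begin{proposition}[Concentration]\label{pro:eps}
Let $u$ be an $M$-solution on $(-4,0]$ with $|u(0,0)|\geq a$, where
$0<a\leq1$. Put $K:=M/a$. Then the set
\[
	Z:=\{(x,t)\in B(0,K)\times(-3,-2);\ |u(x,t)|>K^{-p-1}\}
\]
satisfies $|Z|\geq K^{-C}$.
\end{proposition}

We first record two standard facts. Since $q_c>p+1$, integrating the
distribution function in \eqref{eq:M} gives
\begin{equation}\label{eq:Kol}
	\int_Y|u(x,t)|^m dx\leq CM^m|Y|^{1-m/q_c}
	\qquad(m=2,\ p+1)
\end{equation}
for measurable $Y\subset\R^n$. The same bound holds for space-time integrals
over subsets of $\R^n\times(-3,-2)$. Next, interior estimates for the heat
operator give, for $v\in C^{2,1}(Q(1))$ and $(x,t)\in Q(1/2)$,
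\begin{equation}\label{eq:interior}
	|v(x,t)-v(0,0)|\leq C(|x|+|t|^{1/2})
	\sup_{Q(1)}\big(|v|+|v_t-\Delta v|\big).
\end{equation}

Given a center $(\tilde x,\tilde t)\in\R^n\times[-1,0]$, pass to the
similarity variables
\[
	w(y,\tau):=e^{-\beta\tau/2}u(\tilde x+e^{-\tau/2}y,\ \tilde t-e^{-\tau}),
	\qquad \rho(y):=e^{-|y|^2/4}.
\]
Then
$\rho w_\tau=\nabla\cdot(\rho\nabla w)-\frac\beta2\rho w+\rho|w|^{p-1}w$.
Define
\[
	H:=\int w^2\rho\,dy,\quad P:=\int|w|^{p+1}\rho\,dy,\quad
	E:=\frac12\int|\nabla w|^2\rho\,dy+\frac\beta4H-\frac{P}{p+1}.
\]
The following lemma is due to Giga and Kohn \cite{GK85,GK87}. We include the
proof because $u$ is not assumed to be bounded.

\begin{lemma}\label{lem:GK}
The function $E$ is nonincreasing in $\tau$, and
\begin{equation}\label{eq:GK}
	H'=-4E+\frac{2(p-1)}{p+1}P,\qquad H^{\frac{p+1}{2}}\leq CE.
\end{equation}
\end{lemma}

\begin{proof}
For $\chi\in C_0^\infty(\R^n)$, testing the equation with $u\chi^2$ and
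$u_t\chi^2$ gives
\begin{gather*}
	\frac12\frac{d}{dt}\int u^2\chi^2+\int|\nabla u|^2\chi^2
	=\int|u|^{p+1}\chi^2+\frac12\int u^2\Delta(\chi^2),\\
	\frac{d}{dt}\int\left(\frac{|\nabla u|^2}{2}
	-\frac{|u|^{p+1}}{p+1}\right)\chi^2+\frac12\int u_t^2\chi^2
	\leq2\int|\nabla u|^2|\nabla\chi|^2.
\end{gather*}
Let $J\subset(-4,0)$ be a compact interval. By \eqref{eq:Kol}, the first line
bounds $\int_J\int_{B(x,2)}|\nabla u|^2$ uniformly in $x$. Use this on a
slightly longer interval and integrate the second line from a well chosen
initial time. This bounds $\sup_J\int_{B(x,1)}|\nabla u|^2$ and
$\int_J\int_{B(x,1)}u_t^2$ uniformly in $x$.

Since $\rho$ is Gaussian, we may therefore test the equation for $w$ with
$w_\tau$ and with $w$, inserting a cutoff and removing it in the limit. We
obtain $E'=-\int w_\tau^2\rho\,dy$ and the identity in \eqref{eq:GK}.

Now fix $\tau_1$. By monotonicity and H\"older's inequality,
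\[
	H'(\tau)\geq cH(\tau)^{\frac{p+1}{2}}-4E(\tau_1)
	\qquad(\tau\geq\tau_1).
\]
If the right-hand side were positive at $\tau_1$, then $H$ would grow at least
linearly. But $w(\cdot,\tau)$ obeys the same bound \eqref{eq:M} as $u$, so
$H\leq CM^2$ by \eqref{eq:Kol}. Hence $cH(\tau_1)^{(p+1)/2}\leq4E(\tau_1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:eps}]
We first find a center at which the energy is not small. Let
$(\tilde x,\tilde t)$ maximize $(1-|x|-|t|^{1/2})^\beta|u(x,t)|$ over the set
$\{|x|+|t|^{1/2}\leq1,\ t\leq0\}$, and put
\[
	\lambda:=|u(\tilde x,\tilde t)|,\qquad
	d:=1-|\tilde x|-|\tilde t|^{1/2},\qquad
	\ell:=\min(d/4,\lambda^{-1/\beta}).
\]
Then $d^\beta\lambda\geq a$, so $\ell^\beta\lambda\geq4^{-\beta}a$.
In $Q((\tilde x,\tilde t),\ell)$ we have $|u|\leq2^\beta\lambda$ by
maximality, and hence $|u_t-\Delta u|\leq C\lambda\ell^{-2}$.
By \eqref{eq:interior}, $|u|\geq\lambda/2$ on the closure of
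$Q((\tilde x,\tilde t),c\ell)$ for some $c\in(0,1)$. Thus $H\geq ca^2$ at the
positive time $\tau=-2\log(c\ell)$, and Lemma \ref{lem:GK} gives
\[
	E(\tau)\geq ca^{p+1}\qquad\mbox{for }\tau\leq0.
\]

If $-3<t<-2$, then $1<\tilde t-t<3$, so the corresponding $\tau$ is negative.
Fix a nonnegative, nonzero $\zeta\in C_0^\infty((-3,-2))$. Multiply the
identity in \eqref{eq:GK} by $\zeta(\tilde t-e^{-\tau})$ and integrate the
term $H'$ by parts. Since $|\tilde x|\leq1$, we obtain
\[
	a^{p+1}\leq C\int_{-3}^{-2}\int_{\R^n}
	(u^2+|u|^{p+1})e^{-|x|^2/24}\,dxdt.
\]
We may assume $|Z|\leq1$. Split the integral over $\{|u|\leq K^{-p-1}\}$,
$\{|x|\geq K\}$ and $Z$, and use \eqref{eq:Kol} on the last two sets. After
division by $a^{p+1}\geq K^{-p-1}$, this gives
\[
	1\leq CK^{-p-1}+CK^{p+1}e^{-K^2/48}+CK^{p+1}|Z|^{1-(p+1)/q_c}.
\]
The first two terms add up to at most $1/2$, because $K\geq M_0$. The claim
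follows.
\end{proof}

\section{Regions of regularity}\label{sec:regions}

In this section $u$ is an $M$-solution on $(-5,0]$. For $r>0$ and $t_0\leq0$
with $t_0-5r^2\geq-5$, define
\[
	\Sigma(t_0,r):=\{x\in\R^n;\ |u(x,t)|\geq r^{-\beta}
	\mbox{ for some }t\in[t_0-r^2,t_0]\}.
\]

\begin{lemma}[Covering]\label{lem:cover}
There is a positive integer $\nu\leq M^C$, depending only on $M$, $n$ and $p$,
such that each $\Sigma(t_0,r)$ is covered by $\nu$ open balls of radius $r$.
\end{lemma}

\begin{proof}
By scaling and translation, take $r=1$ and $t_0=0$. The set
\[
	W:=\{(x,t)\in\R^n\times(-4,-2);\ |u(x,t)|>M^{-p-1}\}
\]
has measure at most $2M^{(p+2)q_c}$ by \eqref{eq:M}. For each
$x\in\Sigma(0,1)$, Proposition \ref{pro:eps} with $a=1$ shows that the part of
$W$ lying over $B(x,M)$ has measure at least $M^{-C}$. Hence a $2M$-separated
subset of $\Sigma(0,1)$ has at most $M^C$ points. The balls of radius $2M$
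around a maximal such subset cover $\Sigma(0,1)$, and each of them is covered
by $CM^n$ unit balls.
\end{proof}

From now on we put $\theta:=1/(64\nu)$.

\subsection{A half-space of regularity}
We move in the direction $e_1$ from one point with $|u|\geq1$ to another,
until this is no longer possible.

\begin{proposition}[Half-space]\label{pro:half}
Let $G>0$, and suppose that $|u(0,t_0)|\geq1$ for some $t_0\in[-1/64,0]$.
Then there is $(\bar x,\bar t)\in B(0,\nu G)\times[-1/32+\theta,0]$ such that
$|u(\bar x,\bar t)|\geq1$ and
\begin{equation}\label{eq:half}
	|u|<1\quad\mbox{in }
	\{x\in B(\bar x,G);\ (x-\bar x)\cdot e_1\geq2\}\times[\bar t-\theta,0].
\end{equation}
\end{proposition}

\begin{proof}
Start from $(x_0,t_0)$ with $x_0=0$. If \eqref{eq:half} fails for
$(\bar x,\bar t)=(x_j,t_j)$, let $(x_{j+1},t_{j+1})$ be a point of the set in
\eqref{eq:half} at which $|u|\geq1$. Then $|x_j|\leq jG$ and
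$t_j\geq-1/64-j\theta$. If the process reached $j=\nu$, then
$x_0,\dots,x_\nu$ would be $\nu+1$ points of $\Sigma(0,1)$ at mutual distances
at least $2$, contrary to Lemma \ref{lem:cover}. So it stops at some
$j\leq\nu-1$, and $(x_j,t_j)$ has the required properties.
\end{proof}

\subsection{A tube of regularity}
Near such a point there is a line that avoids the large values of $u$ but
passes through a value that is not small.

\begin{proposition}[Tube]\label{pro:tube}
There is $A\in[1,M^C]$, depending only on $M$, $n$ and $p$, for which the
following holds with $h:=(M\nu A^2)^{-1}$. If $|u(\bar x,\bar t)|\geq1$ and
$\bar t\in[-1/32,0]$, then there is a point
\[
	(x_*,t_*)\in B(\bar x,A)\times(\bar t-3\theta/4,\ \bar t-\theta/2)
\]
such that $|u(x_*,t_*)|>1/A$ and
\begin{equation}\label{eq:tube}
	|u(x,t)|<h^{-\beta}\quad\mbox{if }
	\dist(x,x_*+\R e_1)<2h\mbox{ and }|t-t_*|\leq h^2/2.
\end{equation}
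\end{proposition}

\begin{proof}
Let $r^2=\theta/4$, so that $r\geq M^{-C}$. Apply Proposition \ref{pro:eps} to
$r^\beta u(\bar x+rx,\bar t+r^2t)$ with $a=r^\beta$. By Fubini's theorem there
are $A\leq M^C$ and $t_*\in(\bar t-3r^2,\bar t-2r^2)$ such that
\[
	Y:=\{x\in B(\bar x,A);\ |u(x,t_*)|>1/A\}
	\quad\mbox{satisfies}\quad|Y|\geq1/A.
\]
Since $h^2\leq\theta/4$, we have $t_*+h^2/2<0$, and Lemma \ref{lem:cover}
covers $\Sigma(t_*+h^2/2,h)$ by $\nu$ balls of radius $h$. The points
$x\in B(\bar x,A)$ for which the line $x+\R e_1$ comes within $2h$ of one of
these balls form a set of measure at most
\[
	C\nu Ah^{n-1}\leq\frac{C}{MA}<\frac1A.
\]
Take for $x_*$ any point of $Y$ outside this set.
\end{proof}

\section{A convexity inequality}\label{sec:convex}

We reverse time and call the new variable $s$. The idea is that a suitably
weighted $L^2$ norm is convex in $\log s$, up to errors, and so is controlled
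by its values at the two ends of the time interval.

Given $C^2$ functions $X\colon[s_0,s_1]\to\R^n$ and
$R\colon[s_0,s_1]\to[0,\infty)$, with $s_0>0$, put
\[
	\phi(x,s):=\frac{R(s)-|x-X(s)|^2}{8s},\qquad
	B_s:=B(X(s),R(s)^{1/2}).
\]
Thus $B_s$ is exactly the set where $\phi(\cdot,s)>0$.

\begin{lemma}[Moving balls]\label{lem:convex}
Let $0<s_0<s_1\leq1$, $s_1\log(s_1/s_0)\leq1/12$ and $R(s_1)=0$. Let $\Omega$
be a bounded open set that contains $B(X(s),R(s)^{1/2}+1)$ for every $s$, and
assume that
\begin{equation}\label{eq:cond}
	R''-\frac{R'}{s}+\frac{R}{s^2}\geq2|X'|^2+2|X''|\diam\Omega
	\quad\mbox{on }[s_0,s_1].
\end{equation}
If $w\in C^{2,1}(\Omega\times[s_0,s_1])$ satisfies $|w|\leq1$ and
$|w_s+\Delta w|\leq|w|$, then
\[
	\int_{B_s}w^2e^{2\phi}(x,s)\,dx
	\leq C|\Omega|+4\int_{B_{s_0}}w^2e^{2\phi}(x,s_0)\,dx
	\qquad(s_0\leq s\leq s_1).
\]
\end{lemma}

\begin{proof}
Norms and inner products are those of $L^2(\R^n)$.

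\noindent\textbf{Step 1: localization.}
Choose a cutoff $0\leq\chi(x)\leq1$ that equals $1$ on $U:=\bigcup_sB_s$, is
supported within distance $1/2$ of $U$, and satisfies
$|\nabla\chi|+|\Delta\chi|\leq C$. Put
\[
	v:=e^\phi\chi w,\qquad f:=e^\phi(\partial_s+\Delta)(\chi w),\qquad
	g:=2\nabla\chi\cdot\nabla w+w\Delta\chi.
\]
Since $g=0$ in $U$ and $\phi\leq0$ outside $U$, we have $|f|\leq|v|+|g|$.
Let $\tilde\chi$ be a second such cutoff, supported in $\Omega$ and equal to
$1$ on the support of $\chi$. Integrating $(w_s+\Delta w)w\tilde\chi^2$ by
parts and using $|w|\leq1$ gives $\iint|\nabla w|^2\tilde\chi^2\leq C|\Omega|$.
Hence
\begin{equation}\label{eq:g}
	\int_{s_0}^{s_1}\|g\|^2ds\leq C|\Omega|.
\end{equation}

\noindent\textbf{Step 2: convexity.}
We have $v_s=\cS v+\cA v+f$, where
\[
	\cS:=-\Delta+F,\qquad F:=\phi_s-|\nabla\phi|^2,\qquad
	\cA:=2\nabla\phi\cdot\nabla+\Delta\phi.
\]
The Hessian of $\phi$ is $-\mathrm{Id}/(4s)$, so integration by parts gives
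\[
	\langle\cA v,v\rangle=0,\qquad
	2\langle\cS v,\cA v\rangle
	=-\frac1s\|\nabla v\|^2-2\int(\nabla\phi\cdot\nabla F)v^2dx.
\]
Put $I:=\|v\|^2$ and
$D:=s\langle\cS v,v\rangle=s\int(|\nabla v|^2+Fv^2)dx$.
The terms $\|\nabla v\|^2$ cancel in $D'$, and we find
\[
	I'=\frac{2D}{s}+2\langle f,v\rangle,\qquad
	D'=\int\Theta v^2dx+2s\|\cS v\|^2+2s\langle\cS v,f\rangle,
\]
where $\Theta:=(sF)_s-2s\nabla\phi\cdot\nabla F$. With $z:=x-X(s)$,
\[
	sF=\frac18\left(R'-\frac Rs\right)+\frac{|z|^2}{16s}+\frac{z\cdot X'}{4},
	\qquad
	-2s\nabla\phi\cdot\nabla F=\frac{|z|^2}{16s^2}+\frac{z\cdot X'}{8s}.
\]
The last expression is $-\partial_s(|z|^2/(16s))$. Therefore
\[
	8\Theta=R''-\frac{R'}{s}+\frac{R}{s^2}-2|X'|^2+2z\cdot X'',
\]
which is nonnegative in $\Omega$ by \eqref{eq:cond}. Completing the square
gives
\begin{equation}\label{eq:D}
	D'\geq-\frac s2\|f\|^2.
\end{equation}

\noindent\textbf{Step 3: comparison with the endpoints.}
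Put $\ell:=\log(s_1/s_0)$ and $\Gamma:=\int_{s_0}^{s_1}s\|f\|^2ds$, and let
$I$ attain its maximum $I_*$ at $s_*$. By \eqref{eq:D}, if $D(s_*)\geq0$ then
$D\geq-\Gamma/2$ on $[s_*,s_1]$, and if $D(s_*)\leq0$ then $D\leq\Gamma/2$ on
$[s_0,s_*]$. Integrate $I'$ over the corresponding interval. Since
$\int\|f\|ds\leq(\ell\Gamma)^{1/2}$, in both cases
\[
	I_*\leq\max(I(s_0),I(s_1))+\ell\Gamma+2(I_*\ell\Gamma)^{1/2},
\]
and so $I_*\leq2\max(I(s_0),I(s_1))+6\ell\Gamma$.
By Step 1 and $\ell s_1\leq1/12$,
\[
	6\ell\Gamma\leq6\ell s_1^2I_*+12\ell s_1\int_{s_0}^{s_1}\|g\|^2ds
	\leq\frac12I_*+C|\Omega|.
\]
Thus $I_*\leq4\max(I(s_0),I(s_1))+C|\Omega|$. Finally, $|v(\cdot,s)|\leq1$
outside $B_s$, and $B_{s_1}$ is empty. Hence $I(s_1)\leq|\Omega|$ and
$I(s_0)\leq|\Omega|+\int_{B_{s_0}}w^2e^{2\phi}dx$, which proves the lemma.
\end{proof}

We apply the lemma twice to functions $v\in C^{2,1}$ satisfying
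\begin{equation}\label{eq:lin}
	|v|\leq1,\qquad|v_t-\Delta v|\leq|v|.
\end{equation}
A solution of the nonlinear equation satisfies \eqref{eq:lin} wherever its
modulus is at most $1$. In the first application, the balls are tangent to the
hyperplane $\{x\cdot e_1=0\}$ at the origin.

\begin{proposition}[Backward uniqueness]\label{pro:BU}
Let $0<\eta<T_1\leq1/32$ and $k\geq1/\eta$. If \eqref{eq:lin} holds in
$B(ke_1,k+1)\times[-T_1,0]$, then for $-T_1+\eta\leq t\leq0$,
\[
	\int_{B(2e_1,1)}v(x,t)^2dx
	\leq Ck^ne^{-k\eta}+4e^{8k^2}\int_{B(ke_1,k)}v(x,0)^2dx.
\]
\end{proposition}

\begin{proof}
Take $s_0=1/32$, $s_1=s_0+T_1\leq1/16$, $w(x,s)=v(x,s_0-s)$ and
\[
	b(s):=\frac{k(s_1-s)}{T_1},\qquad X=be_1,\qquad R=b^2,\qquad
	\Omega=B(ke_1,k+1).
\]
Condition \eqref{eq:cond} holds because $X''=0$, $R''=2|X'|^2$ and $R'\leq0$.
The other hypotheses of Lemma \ref{lem:convex} are immediate.

At $s=s_0$ we have $B_{s_0}=B(ke_1,k)$ and $2\phi\leq8k^2$. If
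$s\leq s_1-\eta$, then $b\geq32k\eta\geq32$, so for $x\in B(2e_1,1)$,
\[
	2\phi=\frac{2b\,x\cdot e_1-|x|^2}{4s}\geq4(2b-9)\geq k\eta.
\]
In particular $B(2e_1,1)\subset B_s$, and the lemma gives the estimate.
\end{proof}

In the second application, a ball of radius at most $1$ slides along the axis
at constant speed with respect to $\log s$.

\begin{proposition}[Unique continuation]\label{pro:UC}
Suppose that \eqref{eq:lin} holds in
$\{\dist(x,\R e_1)<2\}\times[-1/2,1/2]$. If $L$ is large in terms of $n$, then
there is $t'\in[0,1/2]$ such that
\[
	\int_{B(0,1/2)}v(x,0)^2dx
	\leq e^{-L}+e^{e^{5L^2}}\int_{B(Le_1,1)}v(x,t')^2dx.
\]
\end{proposition}

\begin{proof}
Take $\sigma=L^{-3}$, $s_0=\sigma e^{-4L^2}$, $s_1=2\sigma$,
$w(x,s)=v(x,\sigma-s)$ and
\[
	X(s)=\frac{\log(\sigma/s)}{4L}\,e_1,\qquad R(s)=1-\frac{s}{s_1}.
\]
Let $\Omega$ be the open $2$-neighborhood of the segment from $-e_1$ to
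$Le_1$. Then $s_1\log(s_1/s_0)\leq10/L\leq1/12$. The left-hand side of
\eqref{eq:cond} equals $s^{-2}$, and the right-hand side equals
\[
	\left(\frac{1}{8L^2}+\frac{L+5}{2L}\right)s^{-2}\leq s^{-2}.
\]
So Lemma \ref{lem:convex} applies.

At $s=\sigma$ we have $X=0$ and $R=1/2$, so $2\phi\geq L^3/16$ in $B(0,1/2)$.
At $s=s_0$ we have $B_{s_0}\subset B(Le_1,1)$ and $2\phi\leq L^3e^{4L^2}/4$.
With $t'=\sigma-s_0$, the lemma gives
\[
	\int_{B(0,1/2)}v(x,0)^2dx\leq CLe^{-L^3/16}
	+4\exp\left(\tfrac14L^3e^{4L^2}\right)\int_{B(Le_1,1)}v(x,t')^2dx.
\]
This implies the claim for large $L$.
\end{proof}

\section{Proof of the main quantitative estimate}\label{sec:main}

We first treat a single scale.

\begin{proposition}\label{pro:level}
There is $C_1=C_1(n,p)$ with the following property. If $u$ is an $M$-solution
on $(-5,0]$ and $|u(0,t_0)|\geq1$ for some $t_0\in[-1/64,0]$, then
\[
	\big|\{x\in B(0,e^{M^{C_1}});\ |u(x,0)|>\delta\}\big|\geq\delta,
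	\qquad\delta:=e^{-e^{M^{C_1}}}.
\]
\end{proposition}

\begin{proof}
With $\nu$, $\theta$, $A$ and $h$ as in Section \ref{sec:regions}, put
\[
	L:=\frac{A+5}{h},\qquad k:=e^{7L^2}.
\]
These numbers do not depend on $u$, and $\max(M,\nu,A,1/h)\leq L\leq M^C$.

\noindent\textbf{Step 1: choice of the half-space and the tube.}
Let $(\bar x,\bar t)$ be given by Proposition \ref{pro:half} with $G=3k$, and
then let $(x_*,t_*)$ be given by Proposition \ref{pro:tube}. Put
\[
	y_*:=x_*+(A+5)e_1,\qquad\Omega:=B(y_*+(k-2)e_1,\ k+1).
\]
Since $|x_*-\bar x|<A$, every $x\in\Omega$ satisfies
$(x-\bar x)\cdot e_1\geq2$ and $|x-\bar x|<3k$. By \eqref{eq:half},
\begin{equation}\label{eq:Omega}
	|u|<1\quad\mbox{in }\Omega\times[\bar t-\theta,0].
\end{equation}

\noindent\textbf{Step 2: from $x_*$ to $y_*$ along the tube.}
By \eqref{eq:tube}, the function $v(x,t):=h^\beta u(x_*+hx,t_*+h^2t)$
satisfies the hypothesis of Proposition \ref{pro:UC}. Since
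$|v(0,0)|\geq h^\beta/A\geq M^{-C}$, the estimate \eqref{eq:interior},
rescaled to $Q(1/2)$, gives
\[
	\int_{B(0,1/2)}v(x,0)^2dx\geq c|v(0,0)|^{n+2}\geq M^{-C}\geq2e^{-L}.
\]
Apply Proposition \ref{pro:UC} and undo the scaling, noting that
$x_*+hLe_1=y_*$. We obtain a time
$t''\in[t_*,t_*+h^2/2]\subset[\bar t-3\theta/4,0]$ such that
\begin{equation}\label{eq:far}
	\int_{B(y_*,1)}u(x,t'')^2dx
	\geq h^{n-2\beta}e^{-L}e^{-e^{5L^2}}\geq e^{-e^{6L^2}}.
\end{equation}

\noindent\textbf{Step 3: from time $t''$ to time $0$ in the half-space.}
By \eqref{eq:Omega}, Proposition \ref{pro:BU} applies to $u(x+y_*-2e_1,t)$
with $T_1=\theta-\bar t\leq1/32$ and $\eta=\theta/4$. As
$t''\geq-T_1+\eta$, it combines with \eqref{eq:far} to give
\[
	e^{-e^{6L^2}}\leq Ck^ne^{-k\theta/4}+4e^{8k^2}\int_\Omega u(x,0)^2dx.
\]
Since $k\theta/4\geq e^{7L^2}/(256L)$, the first term on the right is at most
half of the left-hand side. Hence $\int_\Omega u(x,0)^2dx\geq e^{-9k^2}$.

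\noindent\textbf{Step 4: conclusion.}
Put $\delta_0:=e^{-10k^2}$. Since $|u(\cdot,0)|<1$ in $\Omega$,
\[
	\big|\{x\in\Omega;\ |u(x,0)|>\delta_0\}\big|
	\geq e^{-9k^2}-\delta_0^2|\Omega|\geq\delta_0.
\]
Moreover $\Omega\subset B(0,3k(\nu+1))$. It remains to choose $C_1$ so that
$e^{M^{C_1}}$ exceeds both $3k(\nu+1)$ and $10k^2$, which is possible because
$L\leq M^C$.
\end{proof}

The scales are now added by the layer cake formula.

\begin{proof}[Proof of Proposition \ref{pro:main}]
Let $C_0:=C_1+1$. Suppose that $|u(x',t')|>r_*^{-\beta}$ at some point
$(x',t')\in Q((x_0,0),r_*/8)$. For each $r\in[r_*,5^{-1/2}]$, the function
$r^\beta u(x'+rx,r^2t)$ satisfies the hypotheses of Proposition
\ref{pro:level} with $t_0=t'/r^2$. Since
$B(x',re^{M^{C_1}})\subset B(x_0,e^{M^{C_0}})$, the distribution function
\[
	m(\mu):=\big|\{x\in B(x_0,e^{M^{C_0}});\ |u(x,0)|>\mu\}\big|
\]
satisfies $m(\delta r^{-\beta})\geq\delta r^n$. Substituting
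$\mu=\delta r^{-\beta}$ and using $\beta q_c=n$, we get
\[
	N=q_c\int_0^\infty\mu^{q_c}m(\mu)\frac{d\mu}{\mu}
	\geq n\delta^{q_c+1}\int_{r_*}^{5^{-1/2}}\frac{dr}{r}
	=n\delta^{q_c+1}\left(\log\frac{3}{\sqrt5}+Ne^{e^{M^{C_0}}}\right).
\]
The right-hand side is larger than $N$, because
$\delta^{q_c+1}e^{e^{M^{C_0}}}\geq1$. Since $N$ is finite, this is a
contradiction.
\end{proof}

\section{Proofs of the theorems}\label{sec:thms}

Let $u$ be a classical solution in $\R^n\times(0,t]$ whose
$L^{q_c,\infty}(\R^n)$ norm is at most $M$ on $(0,t)$, where $M\geq M_0$.
Put $\Lambda(M):=e^{e^{M^{C_0}}}$. Apply Proposition \ref{pro:main} to
$(x,s)\mapsto t^{\beta/2}u(t^{1/2}x,t+ts)$ and evaluate its conclusion at the
vertex of the cylinder. For every $x_0\in\R^n$, this gives
\begin{equation}\label{eq:final}
	\int_{B(x_0,\,e^{M^{C_0}}t^{1/2})}|u(x,t)|^{q_c}dx
	\geq\frac{1}{2\Lambda(M)}\log\frac{t|u(x_0,t)|^{p-1}}{9}.
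\end{equation}
If $u$ is as in Theorem \ref{thm:general}, then comparison with the ordinary
differential equation \cite[Proposition 23.1]{QS} shows that
\begin{equation}\label{eq:ODE}
	\|u(\cdot,t)\|_{L^\infty(\R^n)}^{p-1}\geq\frac{1}{(p-1)(T-t)}
	\qquad(0<t<T).
\end{equation}
Taking the supremum over $x_0$ in \eqref{eq:final}, we then obtain
\begin{equation}\label{eq:rate}
	\int_{\R^n}|u(x,t)|^{q_c}dx\geq\frac{1}{4\Lambda(M)}\log\frac{t}{T-t}
	\qquad\mbox{whenever }\frac{t}{T-t}\geq81p^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The quantity
\[
	M(t):=\max\Big(M_0,\ \sup_{0<s\leq t}\|u(\cdot,s)\|_{L^{q_c}(\R^n)}\Big)
\]
is finite for $t<T$, and \eqref{eq:rate} holds with $M=M(t)$. Hence, for $t$
close to $T$,
\[
	\log\frac{t}{T-t}\leq4M(t)^{q_c}\Lambda(M(t))\leq e^{e^{M(t)^{C_0+1}}}.
\]
With $c:=1/(2C_0+2)$ and $\Phi(t):=\log\log\log\frac{1}{T-t}$, it follows that
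$M(t)\geq(\Phi(t)/2)^{2c}$ for $t$ close to $T$. If the upper limit in the
theorem were finite, then $M(t)=O(\Phi(t)^c)$, because $\Phi$ increases to
infinity. These two bounds are incompatible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
This is \eqref{eq:rate}, since $4\Lambda(M)\leq e^{e^{M^{C}}}$ for $C=C_0+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Choose $t_j\to\infty$ along which $|u(0,t_j)|$ stays away from zero. Then
$t_j|u(0,t_j)|^{p-1}\geq9t_j^{1/2}$ for large $j$, and \eqref{eq:final} with
$x_0=0$ gives the assertion with $C=C_0+1$.
\end{proof}

\end{document}
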